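# Nesting the stable trees without random rescaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curien and Haas proved that, for $1<\alpha<\alpha'\le2$, the $\alpha$-stable tree contains an $\alpha'$-stable tree multiplied by an independent random factor. We determine exactly when the factor can be replaced by a constant. This is always possible if $\alpha'<2$. If $\alpha'=2$, it is possible if and only if $\alpha\le\alpha_c$, where $\alpha_c\approx1.216$ is given by an explicit integral equation. For $\alpha>\alpha_c$ we find the optimal lower-tail exponent of the random factor. We also show that the stable trees of unit height are all nested without any rescaling.

## 1. Results

For $\alpha\in(1,2]$, let $\mathcal T_\alpha$ be the stable tree of unit mass with branching mechanism $\lambda^\alpha$, as in [CH]. Thus $\mathcal T_2$ is a Brownian tree. Put $d_\alpha=\alpha/(\alpha-1)$, and abbreviate $d=d_\alpha$ and $d'=d_{\alpha'}$.

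For compact real trees, write $S\preceq T$ if $S$ is isometric to a subtree of $T$. For random trees, write $S\preceq_{\rm st}T$ if they can be coupled so that $S\preceq T$ almost surely. The tree $rT$ is $T$ with distances multiplied by $r$. Unless stated otherwise, a random factor is independent of the tree it multiplies.

### Previous results

Curien and Haas [CH, Proposition 2] proved that
$$Q\,\mathcal T_{\alpha'}\preceq_{\rm st}\mathcal T_\alpha\qquad(1<\alpha<\alpha'\le 2).\tag{1}$$
Here $Q=(\alpha'/\alpha)\mathrm{ML}^{1/d'}$, and $\mathrm{ML}$ is a generalized Mittag-Leffler variable with parameters $(d'/d,1/d)$. This factor has a polynomial lower tail. Their main theorem, deduced from (1), nests the trees $J_\alpha\mathcal T_\alpha$, $\alpha\in(1,2]$, where $J_\alpha$ is a multiple of a power of a Gamma variable.

Further relations between stable trees and binary trees appear in [GH, RW]. Curien, Fleurat and Twigt [CFT] obtained nesting with deterministic factors for a *single* index:
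$$r\,\mathcal T_\alpha\preceq_{\rm st}\mathcal T_\alpha\qquad(0<r\le1,\ 1<\alpha\le2).\tag{2}$$
For two different indices, (1) is to my knowledge the best known result.

### New results

For $\alpha\in(1,2)$, let $s\in(0,d)$ be the solution of
$$s\int_0^1(1+t)^{s-1}\big(t^{-s/d}-1\big)\,dt=1.\tag{3}$$
It exists and is unique, since the left side increases continuously and strictly from $0$ to $\infty$. Set
$$\zeta(\alpha)=\max\Big(0,\ \frac{1+s}{d}-\frac12\Big).$$
Then $\zeta(\alpha)=0$ if and only if $s\le d/2-1$, that is, if and only if
$$\Psi(d):=\Big(\frac d2-1\Big)\int_0^1(1+t)^{d/2-2}\big(t^{1/d-1/2}-1\big)\,dt\ \ge\ 1 .$$
The function $\Psi$ is continuous and strictly increasing on $(2,\infty)$, with $\Psi(4)=1/3$ and $\Psi(6)=6/5$. Define $d_c$ by $\Psi(d_c)=1$, and put $\alpha_c=d_c/(d_c-1)$. Then $6/5<\alpha_c<4/3$, and $\zeta(\alpha)=0$ exactly when $\alpha\le\alpha_c$. Numerically, $\alpha_c\approx1.216$.

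**Theorem 1.** *Let $1<\alpha<\alpha'\le2$. There is a constant $c>0$ such that*
$$c\,\mathcal T_{\alpha'}\preceq_{\rm st}\mathcal T_\alpha$$
*if and only if $\alpha'<2$ or $\alpha\le\alpha_c$.*

In the remaining case, the polynomial lower tail in (1) improves to a stretched exponential one, with an optimal exponent.

**Theorem 2.** *Let $\alpha_c<\alpha<2$ and $\zeta=\zeta(\alpha)$.*

*(a) There is $c>0$ such that $R\,\mathcal T_2\preceq_{\rm st}\mathcal T_\alpha$ for $R=c(1+\mathbf e)^{-\zeta}$, where $\mathbf e$ is standard exponential. For this factor, $\mathbb P(R\le x)=\exp(1-(c/x)^{1/\zeta})$ when $x\le c$.*

*(b) Suppose $R\,\mathcal T_2\preceq\mathcal T_\alpha$ almost surely, where $R>0$ may depend on both trees. Then for every $\varepsilon>0$ and all small $x$,*
$$\mathbb P(R\le x)\ge\exp(-x^{-1/\zeta-\varepsilon}).$$

**Corollary 3.** *Let $A\subset(1,2]$ have no accumulation point in $(1,2)$. There are constants $c_\alpha>0$ such that $(c_\alpha\mathcal T_\alpha)_{\alpha\in A}$ can be realized as a decreasing family if and only if $2\notin A$ or $A\cap(\alpha_c,2)=\emptyset$. In particular, the main theorem of [CH] is false for every deterministic choice of the $J_\alpha$.*

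The obstruction disappears if one fixes the height instead of the mass. Let $\mathcal H_\alpha$ be the stable tree conditioned to have height $1$.

**Theorem 4.** *The trees $\mathcal H_\alpha$, $\alpha\in(1,2]$, can be built on one probability space, with a common root, so that $\mathcal H_{\alpha'}\subset\mathcal H_\alpha$ for all $\alpha<\alpha'$.*

The couplings in Theorems 1 and 2 come from Strassen's theorem. Unlike those of [CH], they are not explicit and need not preserve roots. I do not know whether Corollary 3 extends to $A=(1,2)$.

## 2. Quoted facts

Besides (1) and (2), the proofs of Theorems 1 and 2 use the following.

**(A) Strassen's theorem.** The space of isometry classes of compact real trees is Polish for the Gromov–Hausdorff distance [EPW]. The relation $\preceq$ is a partial order on it, because an isometric self-embedding of a compact space is onto. This order is closed: embed a convergent sequence of trees in one compact space, and extract a Hausdorff limit of their subtrees.

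Call a Borel set $D$ *hereditary* if $S\preceq T\in D$ implies $S\in D$. By Strassen's theorem [KKO, Theorem 1],
$$S\preceq_{\rm st}T\iff \mathbb P(T\in D)\le\mathbb P(S\in D)\ \text{ for all hereditary }D.$$
By (2), $r\mapsto\mathbb P(r\mathcal T_\alpha\in D)$ is nonincreasing for hereditary $D$.

**(B) Marchal's chain.** Call a finite graph tree *$\alpha$-admissible* if it has at least one edge, has no vertex of degree $2$ and, when $\alpha=2$, has no vertex of degree above $3$. Its *size* is its number of leaves minus one. A subtree of a graph tree means a connected subgraph. Put
$$w_\alpha(j)=\frac{(j-1-\alpha)_+}{\alpha-1}.$$

Marchal's chain $M_\alpha(n)$, $n\ge1$, starts from a single edge [M]. Give weight $1$ to each edge and weight $w_\alpha(j)$ to each vertex of degree $j$. At size $n$ the total weight is $d(n-1/\alpha)$. Choose an edge or a vertex proportionally to its weight. A chosen vertex receives a new pendant edge. A chosen edge is subdivided, and the new vertex receives a pendant edge.

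By [CH, Theorem 5], the chain can be realized as the sequence of shapes of the subtrees of $\mathcal T_\alpha$ spanned by i.i.d. uniform leaves $x_0,\dots,x_n$. These leaves are dense. In this realization,
$$n^{-1/d}M_\alpha(n)\longrightarrow\alpha\,\mathcal T_\alpha\quad\text{a.s.},\tag{4}$$
in the Gromov–Hausdorff sense with any finite number of the $x_i$ marked.

**(C) A Galton–Watson description.** Let $(p_j)$ be the critical offspring law with generating function
$$f(x)=x+(1-x)^\alpha/\alpha.$$
Thus $p_0=1/\alpha$ and $p_1=0$. If $\alpha<2$, then $p_j>0$ for $j\ge2$ and $p_j\asymp j^{-1-\alpha}$. The number $L$ of leaves of the Galton–Watson tree has generating function $1-(1-z)^{1/\alpha}$, so
$$\mathbb P(L=n)\asymp n^{-1-1/\alpha}.\tag{5}$$

Marchal's formula [M], [CH, §1.3] gives a leaf-labelled tree of size $n$ a probability proportional to $\prod_v j_v!\,p_{j_v}$. The product is over internal vertices, and $j_v=\deg v-1$. Rooted at leaf $0$, that tree has $\prod_v j_v!$ plane orderings. Hence $M_\alpha(n)$, as an unlabelled tree, is the Galton–Watson tree conditioned on $L=n$ and *planted*, meaning that an extra edge is attached to its root.

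**(D) Self-similarity** [CH, §2.3]. For $\alpha<2$, the tree $\mathcal T_\alpha$ contains subtrees $r_i\mathcal T_\alpha^{(i)}$, $i\ge1$. All $r_i$ are positive, and the $\mathcal T^{(i)}_\alpha$ are i.i.d. copies of $\mathcal T_\alpha$ independent of $(r_i)$.

**(E) Diameter and line-breaking.** The diameter of $\mathcal T_\alpha$ has moments of all positive orders [DWa]. All points of $\mathcal T_2$ have degree at most $3$. The tree $\sqrt2\,\mathcal T_2$ is the completion of a tree built by successively gluing sticks by one end [A]. The $i$-th stick has length $y_i-y_{i-1}$, where $y_i=\sqrt{2(\mathbf e_1+\dots+\mathbf e_i)}$ and the $\mathbf e_i$ are i.i.d. standard exponential.

## 3. Growth from a finite tree

Write $T_\alpha(m)=\alpha m^{1/d}\mathcal T_\alpha$, and let $\Gamma_r$ be a Gamma variable of shape $r$ and rate $1$.

Start from an $\alpha$-admissible tree $\tau$ of size $n$. Run Marchal's rule in continuous time, using the weights as rates, and call the resulting process $(\tau_t)$. This is the usual continuous-time embedding of an urn scheme; compare the growth process of [DWi].

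The total rate depends only on the size $N_t$, so $(N_t)$ is independent of the jump chain. Moreover $N_t-1/\alpha$ is a linear birth process of rate $d$. Hence $e^{-dt}N_t$ converges almost surely to a variable $W$ with the law of $\Gamma_{n-1/\alpha}$.

The event $M_\alpha(n)\cong\tau$ has positive probability. Conditioning (4) on it shows that
$$G_\alpha(\tau):=\lim_{t\to\infty}e^{-t}\tau_t$$
exists almost surely. With the random initial tree $M_\alpha(n)$, we get
$$G_\alpha(M_\alpha(n))=\alpha W^{1/d}\,\mathcal T_\alpha\overset{\rm law}{=}T_\alpha(\Gamma_{n-1/\alpha}).\tag{6}$$

The next lemma is a two-colour version of the coupling in [CH, §2.1].

**Lemma 5.** *Let $\alpha<\alpha'$. Suppose an $\alpha$-admissible tree $\tau$ has edge-disjoint $\alpha'$-admissible subtrees $\sigma_1,\sigma_2$. There is a coupling in which $G_{\alpha'}(\sigma_1)$ and $G_{\alpha'}(\sigma_2)$ are independent and both embed in $G_\alpha(\tau)$.*

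*Proof.* Give colour $i$ to the edges of $\sigma_i$, and leave the other edges uncoloured. When an edge is subdivided, the three resulting edges inherit its colour, if it has one.

Consider a vertex of degree $j$ with $j_i$ incident edges of colour $i$. Add a pendant edge of colour $i$ there at rate $w_{\alpha'}(j_i)$, and an uncoloured one at rate
$$w_\alpha(j)-w_{\alpha'}(j_1)-w_{\alpha'}(j_2).$$
This rate is nonnegative, because $w_{\alpha'}\le w_\alpha$ and $w_\alpha$ is nondecreasing and superadditive.

The whole tree follows the $\alpha$-dynamics. Each colour class remains a subtree and follows the $\alpha'$-dynamics. The two classes never jump together, and the rates of each depend only on its own state, so they are independent. Multiply distances by $e^{-t}$, let $t\to\infty$, and use that $\preceq$ is closed. ∎

**Lemma 6.** *An $\alpha'$-admissible tree of size at least $8k$ has two edge-disjoint $\alpha'$-admissible subtrees of size exactly $k$.*

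*Proof.* Let $\ell\ge8k+1$ be the number of leaves. Choose an internal vertex each of whose branches contains at most $\ell/2$ leaves. Split its branches into two groups with at least $\ell/4$ leaves each. To do so, take a single branch as the first group if one is large enough, and otherwise add branches until $\ell/4$ is reached.

If a group has exactly two branches, discard the smaller one. We obtain two edge-disjoint admissible subtrees with more than $k$ leaves each, hence of size at least $k$.

It remains to see that a size of at least $2$ can be lowered by exactly one. Take an internal vertex with at most one internal neighbour. Delete one adjacent leaf if its degree is at least $4$, and two adjacent leaves if its degree is $3$. This preserves admissibility. ∎

Fix $\alpha<\alpha'$. Let $b(N,k)$ be the probability that $M_\alpha(N)$ has no $\alpha'$-admissible subtree of size at least $8k$.

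**Proposition 7.** *There is $\Lambda=\Lambda(\alpha')>1$ such that, for all hereditary $D$, all integers $N,k\ge1$ and all $m>0$,*
$$\mathbb P(T_\alpha(2N)\in D)\le 2b(N,k)+2\Lambda^{2k}\Big(\mathbb P(T_{\alpha'}(m)\in D)+\mathbb P(\Gamma_{k-1/\alpha'}<m)\Big)^2 .$$

*Proof.* For the offspring law of index $\alpha'$, there is $a\in(0,1)$ such that $p_j\ge a^{j+1}$ whenever $p_j>0$. An $\alpha'$-admissible tree $\sigma$ of size $k$ is the planted version of a plane tree with at most $2k-1$ vertices. That plane tree has Galton–Watson probability at least $a^{4k}$. So by (C), with $\Lambda=a^{-4}$,
$$\mathbb P(M_{\alpha'}(k)\cong\sigma)\ge\Lambda^{-k}.$$
Now (6) and (2) give
$$\mathbb P(G_{\alpha'}(\sigma)\in D)\le u:=\Lambda^k\Big(\mathbb P(T_{\alpha'}(m)\in D)+\mathbb P(\Gamma_{k-1/\alpha'}<m)\Big).$$

Since $D$ is hereditary, Lemmas 5 and 6 imply
$$\mathbb P\big(G_\alpha(M_\alpha(N))\in D\big)\le b(N,k)+u^2.$$
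Finally, $\mathbb P(\Gamma_{N-1/\alpha}\le2N)\ge1/2$ by Markov's inequality. By (6) and (2), the left side is therefore at least $\frac12\mathbb P(T_\alpha(2N)\in D)$. ∎

If $\alpha'<2$, then $b(8k,k)=0$. For $\alpha'=2$ we need to understand binary subtrees.

## 4. The largest binary subtree

Fix $\alpha<2$ and consider the Galton–Watson tree of (C). Give each leaf the value $1$. Give each other vertex the sum of the two largest values among its children. Write $X_v$ for the value of $v$, and $X$ for the value of the root. Values do not decrease towards the root. The planted tree has the following two properties.

* **(P1)** It has a $2$-admissible subtree of size $X$.
* **(P2)** Each of its subtrees with degrees at most $3$ has at most $6X$ vertices.

For (P1), keep the planted edge and, recursively, the two best children. For (P2), consider first a subtree rooted at $v$ in which every vertex has at most two children. By induction it has at most $2X_v-1$ vertices. A subtree with degrees at most $3$ consists of one vertex and at most three such subtrees.

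Put $\theta=s/\alpha$. Equation (3) is a balance condition for a power-law tail. An explicit exponent for a different sum-and-maximum recursion on critical trees was found in [ABBDS].

**Lemma 8.** *There is $c>0$ such that $c\,y^{-\theta}\le\mathbb P(X>y)\le y^{-\theta}$ for all $y\ge1$.*

*Proof.* Let $Y,Y_1,Y_2,\dots$ be i.i.d. with $\mathbb P(Y>y)=y^{-\theta}$ for $y\ge1$. Let $\xi$ be independent of them, with law $(p_j)$. If $\xi\ge2$, let $Z$ be the sum of the two largest of $Y_1,\dots,Y_\xi$. If $\xi=0$, let $Z=0$. Put $\beta=(\alpha-1)\theta=s/d<1$, so that $\theta+\beta=s$.

For $y\ge1$, the probability that one of $Y_1,\dots,Y_\xi$ exceeds $y$ is
$$1-f(1-y^{-\theta})=y^{-\theta}-y^{-s}/\alpha.\tag{7}$$
On $\{\xi\ge2\}$, the two largest values have density
$$f''(1-y_2^{-\theta})\,\theta^2(y_1y_2)^{-\theta-1}=\theta\beta\,y_1^{-\theta-1}y_2^{-\beta-1},\qquad 1<y_2<y_1.$$
Integrate the right side over the region $\{0<y_2<y_1\le y<y_1+y_2\}$, ignoring the constraint $y_2>1$. With the substitution $u=1/(1+t)$ and equation (3), the integral is
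$$y^{-s}\theta\int_{1/2}^1u^{-\theta-1}\big((1-u)^{-\beta}-u^{-\beta}\big)du
=y^{-s}\theta\int_0^1(1+t)^{s-1}(t^{-\beta}-1)\,dt=\frac{y^{-s}}\alpha .$$
This cancels the last term of (7).

In this region $y_1>y/2$, and for fixed $y_2$ the variable $y_1$ ranges over an interval of length at most $y_2$. So the part with $y_2<1$ contributes at most $\theta\beta(y/2)^{-\theta-1}/(1-\beta)$. Hence, for some $B\ge1$,
$$y^{-\theta}(1-B/y)\le\mathbb P(Z>y)\le y^{-\theta}\qquad(y\ge1).\tag{8}$$

We claim that, in the usual stochastic order and for a large constant $K\ge1$,
$$\max(Z,1)\le_{\rm st}Y\le_{\rm st}Z+K.\tag{9}$$
The first inequality follows from (8). For the second, we need $\mathbb P(Z>z)\ge(z+K)^{-\theta}$ for all $z\ge0$. For $z\le2B$, it suffices that $K^{-\theta}\le\mathbb P(Z>2B)$. For $z>2B$, it suffices by (8) that $(1-B/z)^{-1/\theta}\le1+K/z$. By convexity this holds when $K\ge2B(2^{1/\theta}-1)$.

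Now give the vertices of generation $h$ independent values distributed as $Y$, and run the recursion defining $X$ on the earlier generations. The recursion is monotone. By (9) and induction on $h$, the root value is stochastically at most $Y$. It equals $X$ once $h$ exceeds the height of the tree, so $X\le_{\rm st}Y$.

Apply the same argument to a second recursion, which gives a leaf the value $K$ and gives any other vertex $K$ plus the sum of the two largest values among its children. Its root value is $K(2X-1)$. We get $K(2X-1)\ge_{\rm st}Y$, so $\mathbb P(X>y)\ge(2Ky)^{-\theta}$. ∎

**Lemma 9.** *There are $c,C>0$ such that, for all $N,k\ge1$,*
$$\mathbb P(X<k\mid L=N)\le CN^2\exp(-cNk^{-s}).$$

*Proof.* Put $v=\mathbb P(X\ge k)$ and $z=1+v^\alpha$. Let $F_h$ be the event that $X<k$ and the height is less than $h$. Put
$$g_h=\mathbb P(F_h)\le1-v,\qquad a_h=\mathbb E[z^L-1;F_h].$$
We show by induction that $a_h\le v$, starting from $a_0=0$. On $F_{h+1}$, the subtree of every child of the root satisfies $F_h$. So if $a_h\le v$, then
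$$a_{h+1}\le p_0(z-1)+\sum_{j\ge2}p_j\big((g_h+a_h)^j-g_h^j\big)\le\frac{v^\alpha}\alpha+1-f(1-v)=v.$$

Letting $h\to\infty$ gives $\mathbb E[z^L;X<k]\le1$. Hence $\mathbb P(X<k,\,L=N)\le(1+v^\alpha)^{-N}$. Lemma 8 gives $v^\alpha\ge ck^{-s}$, and (5) completes the proof. ∎

**Lemma 10.** *There are integers $N_k=k^{1+s+o(1)}$ such that $\mathbb P(X\le2k\mid L=N_k)\ge e^{-o(k)}$ as $k\to\infty$.*

*Proof.* Let $\ell=\lfloor ak^s\rfloor$. By (5), if $a>0$ is small and $k$ is large, then $\mathbb P(\ell\le L\le2\ell)\ge2k^{-\theta}$. Lemma 8 then gives
$$\mathbb P(\ell\le L\le2\ell,\ X\le k)\ge k^{-\theta}.$$

Let $j=\lfloor k/(\log k)^2\rfloor$. With probability at least $p_jk^{-\theta j}=e^{-o(k)}$, the root has $j$ children and all their subtrees satisfy this event. In that case $X\le2k$ and $j\ell\le L\le2j\ell$. Take $N_k$ to maximize $\mathbb P(X\le2k\mid L=N)$ over $N\in[j\ell,2j\ell]$. ∎

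## 5. Existence of the embeddings

Fix $1<\alpha<\alpha'\le2$. In this section, put $\zeta=0$ if $\alpha'<2$, and $\zeta=\zeta(\alpha)$ if $\alpha'=2$. We prove that, for some $c>0$,
$$c(1+\mathbf e)^{-\zeta}\,\mathcal T_{\alpha'}\preceq_{\rm st}\mathcal T_\alpha.\tag{10}$$
This contains Theorem 2(a) and the sufficiency in Theorem 1, including the critical case. We check Strassen's criterion, first for hereditary sets of small probability.

**Proposition 11.** *There are $c_0,n_0>0$ such that, for all real $n\ge n_0$ and all hereditary $D$,*
$$\mathbb P(c_0n^{-\zeta}\mathcal T_{\alpha'}\in D)\le e^{-3n}\ \Longrightarrow\ \mathbb P(\mathcal T_\alpha\in D)<e^{-4n}.$$

*Proof.* All constants below depend only on $\alpha$ and $\alpha'$. Choose $\delta>0$ with $\Lambda^{2\delta}\le e$, and put $k=\lfloor\delta n\rfloor$. Take $n$ large enough that $k\ge\max(2,\delta n/2)$.

If $\alpha'<2$, put $N=8k$. If $\alpha'=2$, put $N=\lceil C_0k^{1+s}\rceil$ with $C_0$ large. In both cases, for large $n$,
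$$b(N,k)\le e^{-5n},\qquad n^{-\zeta}N^{1/d}\le C_1k^{1/d'}.\tag{11}$$
For $\alpha'<2$, this holds because $b(N,k)=0$ and $d>d'$. For $\alpha'=2$, the first bound follows from (P1) and Lemma 9, and the second from $(1+s)/d-\zeta\le1/2$.

Put $\lambda=\alpha(2N)^{1/d}$, and define $m$ by $\alpha'm^{1/d'}=\lambda c_0n^{-\zeta}$. By (11), $m\le C_2c_0^{d'}k$, with $C_2$ independent of $c_0$. Choose $c_0$ so that $2eC_2c_0^{d'}\le e^{-12/\delta}$. With $r=k-1/\alpha'\ge k/2$, we obtain
$$\mathbb P(\Gamma_r<m)\le\frac{m^r}{\Gamma(r+1)}\le\Big(\frac{em}r\Big)^r\le e^{-6k/\delta}\le e^{-3n}.$$

Apply Proposition 7 to the hereditary set $\lambda D$. Under the hypothesis on $D$, it gives
$$\mathbb P(\mathcal T_\alpha\in D)\le2e^{-5n}+2e^n(2e^{-3n})^2=10e^{-5n}.$$
This is less than $e^{-4n}$ for large $n$. ∎

**Proposition 12.** *For each $\eta\in(0,1)$ there is $c_1>0$ such that, for all hereditary $D$,*
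$$\mathbb P(\mathcal T_\alpha\in D)\le\max\big(\eta,\ \mathbb P(c_1\mathcal T_{\alpha'}\in D)\big).$$

*Proof.* With $Q$ as in (1) and $(r_i)$ as in (D), choose $\mu>0$, an integer $J$, and $r>0$ such that
$$\mathbb P(Q\ge\mu)\ge\tfrac12,\qquad\Big(\frac{1+\eta}2\Big)^J\le\frac\eta2,\qquad\mathbb P\Big(\min_{i\le J}r_i\ge r\Big)\ge1-\frac\eta2.$$
Put $c_1=r\mu$ and $p=\min\big(1-\eta,\ \mathbb P(c_1\mathcal T_{\alpha'}\notin D)\big)$.

By (1) and (2), $\mathbb P(r'\mathcal T_\alpha\notin D)\ge p/2$ for every $r'\ge r$. If one of the subtrees in (D) lies outside $D$, so does $\mathcal T_\alpha$. Hence
$$\mathbb P(\mathcal T_\alpha\notin D)\ge\varphi(p):=(1-\eta/2)\big(1-(1-p/2)^J\big).$$
The function $\varphi$ is concave, $\varphi(0)=0$, and $\varphi(1-\eta)\ge(1-\eta/2)^2\ge1-\eta$. Therefore $\varphi(p)\ge p$, which is the claim. ∎

*Proof of (10).* Take $\eta=e^{-4n_0}$, $c=\min(c_0,c_1)$ and $R=c(1+\mathbf e)^{-\zeta}$. Let $D$ be hereditary and put $u=\mathbb P(\mathcal T_\alpha\in D)$. By (A), it suffices to show that $\mathbb P(R\mathcal T_{\alpha'}\in D)\ge u$. We may assume $u>0$.

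If $u>\eta$, this follows from Proposition 12 and (2), since $R\le c_1$.

Otherwise $u=e^{-4n}$ for some $n\ge n_0$. Proposition 11 then forces $\mathbb P(c_0n^{-\zeta}\mathcal T_{\alpha'}\in D)>e^{-3n}$. On $\{\mathbf e\ge n\}$ we have $R\le c_0n^{-\zeta}$. So by (2),
$$\mathbb P(R\mathcal T_{\alpha'}\in D)\ge e^{-n}e^{-3n}=u.\qquad∎$$

## 6. The obstruction

We compare two events. With probability $e^{-o(k)}$, every binary subtree of $\mathcal T_\alpha$ is covered by $O(k)$ very small balls. For the Brownian tree, such a covering has probability at most $e^{-ck}$.

**Lemma 13.** *Let $\alpha<2$, and let $\tau$ be $\alpha$-admissible of size $N$. The tree $G_\alpha(\tau)$ contains a homeomorphic copy of $\tau$, with vertex set $V$, having the following property. If $\Delta$ is the supremum of the diameters of the components of $G_\alpha(\tau)\setminus V$, then*
$$\mathbb E\Delta^p\le C(\alpha,p)\,N\qquad(p>d-1).$$

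*Proof.* Use the realization in (B), and take the copy of $\tau$ spanned by $x_0,\dots,x_N$.

Cut the growing graph $\tau_t$ at the vertices of $\tau$. There is one piece for each edge of $\tau$, born at time $0$. There is also one piece for each pendant edge added later at a vertex of $\tau$. Given the birth times $t_i$, each piece evolves as the growth process started from a single edge. Its diameter, multiplied by $e^{-t}$, therefore tends to $e^{-t_i}\Delta_i$. Here $\Delta_i$ is independent of $t_i$ and has the law of the diameter of $T_\alpha(\Gamma_{1-1/\alpha})$. By (E), it has all positive moments.

Two sampled leaves in the same component of $G_\alpha(\tau)\setminus V$ belong to the same piece. The components are open and the sampled leaves are dense. So (4) gives $\Delta\le\sup_ie^{-t_i}\Delta_i$.

At a vertex of initial degree $j\ge3$, each birth raises the birth rate by $1/(\alpha-1)=d-1$. The mean rate at time $t$ is thus $w_\alpha(j)e^{(d-1)t}$. Consequently
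$$\mathbb E\sum_ie^{-pt_i}=\#\{\text{edges of }\tau\}+\sum_v\frac{w_\alpha(\deg v)}{p-d+1}.$$
This is $O(N)$, because the total weight of $\tau$ is at most $dN$. ∎

**Lemma 14.** *There is $c>0$ such that, for each integer $K\ge1$, with probability at least $1-2e^{-cK}$ the tree $\mathcal T_2$ has $K+1$ points at mutual distances at least $1/(6\sqrt K)$.*

*Proof.* Use the construction in (E). Since $4/e>1$, Chernoff bounds show that, with the stated probability, $\mathbf e_1+\dots+\mathbf e_{4K}\le8K$ and more than $K$ of these variables exceed $1$.

Each corresponding stick has length $y_i-y_{i-1}\ge\mathbf e_i/y_i\ge1/(4\sqrt K)$. Its free end is at least that far from all earlier sticks. Dividing distances by $\sqrt2$ gives the claim. ∎

*Proof of Theorem 2(b).* Take $N=N_k$ from Lemma 10, and construct $\mathcal T_\alpha$ from $\tau=M_\alpha(N)$ as in (6). Then sample $(R,\mathcal T_2)$ from its conditional law given $\mathcal T_\alpha$.

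Fix $\varepsilon>0$. Conditionally on $\tau$, the event $\{\Delta\le N^\varepsilon,\ W\ge N/2\}$ has probability at least $1/2$ for large $k$, uniformly in $\tau$. This follows from Lemma 13 with $p$ large, and from Chebyshev's inequality for $W$. By Lemma 10, the event
$$\mathcal E=\{X\le2k,\ \Delta\le N^\varepsilon,\ W\ge N/2\}$$
has probability at least $e^{-o(k)}$.

Work on $\mathcal E$, and let $S$ be a closed subtree of $G_\alpha(\tau)$ with degrees at most $3$. If $S\cap V=\emptyset$, then $S$ has diameter at most $\Delta$. Otherwise $S\cap V$ is the vertex set of a subtree of $\tau$ with degrees at most $3$, so it has at most $12k$ points by (P2). Every point of $S$ is then within distance $\Delta$ of $S\cap V$: follow an arc of $S$ until it first meets $V$.

Undoing the scaling in (6), every closed subtree of $\mathcal T_\alpha$ with degrees at most $3$ is covered by $12k$ closed balls of radius
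$$\rho=N^\varepsilon(N/2)^{-1/d}.$$
This applies in particular to the copy of $R\mathcal T_2$.

Intersect $\mathcal E$ with the event of Lemma 14 for $K=12k$. The intersection still has probability at least $e^{-o(k)}$. On it, two of the $12k+1$ separated points lie in the same ball, so
$$R\le12\sqrt{12k}\,\rho=k^{-\zeta+(1+s)\varepsilon+o(1)}.$$

Since $\varepsilon$ is arbitrary, for every $\gamma\in(0,\zeta)$ we have $\mathbb P(R\le k^{-\gamma})\ge e^{-k}$ for all large $k$. Taking $k=\lceil x^{-1/\gamma}\rceil$ with $\gamma$ close to $\zeta$ proves the theorem. ∎

A positive constant $R$ violates Theorem 2(b). This proves the necessity in Theorem 1.

*Proof of Corollary 3.* Necessity follows from Theorem 1. Under the stated condition, $A$ can be listed in increasing order by an interval of $\mathbb Z$, and Theorem 1 applies to each consecutive pair. Choose the constants $c_\alpha$ successively, starting from one index and moving in both directions. Join the pairwise couplings into a Markov chain using regular conditional laws. Then identify each tree with its image in the preceding one. ∎

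## 7. Unit height: proof of Theorem 4

Let $\mathbf N$ be the excursion measure for $\psi(\lambda)=\lambda^\alpha$, and let $H$ denote the height. Then
$$v(h):=\mathbf N(H>h)=((\alpha-1)h)^{-1/(\alpha-1)}.$$
Let $\mathbf P^z$ be the law of a Poisson forest with intensity $z\mathbf N$. For $\alpha<2$, let $\pi$ be the Lévy measure of $\psi$.

We use the Williams decomposition of Abraham and Delmas [AD], also recalled in [DWa]. Under $\mathbf N(\cdot\mid H=\ell)$, the tree is a spine $[0,\ell]$ carrying a Poisson collection of forests. At distance $x$ from the root, their intensity is
$$dx\int z\,\pi(dz)\,\mathbf P^z(\,\cdot\,;H<\ell-x)\quad(\alpha<2),\qquad 2\,dx\,\mathbf N(\,\cdot\,;H<\ell-x)\quad(\alpha=2).$$

**The heights in a forest.** Let $h_1>h_2>\cdots$ be the heights of its trees, and put $q_i=v(h_i)$. Under $\mathbf P^z$, the $q_i$ form a Poisson process of rate $z$. So under $\int z\pi(dz)\mathbf P^z$, the vector $(q_1,\dots,q_k)$ has density
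$$\int z^{k+1}e^{-zq_k}\pi(dz)=|\psi^{(k+1)}(q_k)|\ \propto\ q_k^{\alpha-k-1}.$$
Since $\psi'(v(h))=d_\alpha/h$, this yields the following description.

* The pairs $(x,h_1)$ have intensity $d_\alpha h_1^{-2}\,dx\,dh_1$ on $\{x+h_1<\ell\}$.
* The variables $\log(h_i/h_{i+1})$ are independent exponentials with rates $(i+1-\alpha)/(\alpha-1)=w_\alpha(i+2)$. They are independent of $(x,h_1)$.
* Given the heights, the trees are independent with laws $\mathbf N(\cdot\mid H=h_i)$.

The description also holds for $\alpha=2$, where $w_2(3)=0$ means that $h_i=0$ for $i\ge2$.

Iterate the decomposition. The union of all spines is dense. Indeed, a point at distance $\varepsilon>0$ from this union would lie in a subtree of height at least $\varepsilon$ in every generation. The tips of the spines of these subtrees would be $\varepsilon$-separated, contradicting compactness.

**The coupling.** Start with a half-line carrying a Poisson process of points $(x,h,y)\in(0,\infty)^3$ with intensity $h^{-2}\,dx\,dh\,dy$. Mark each point with i.i.d. standard exponentials $(\mathbf e_i)_{i\ge1}$. For each point, attach a sequence of new half-lines at position $x$. Repeat independently on every new half-line, and take the metric completion.

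For a given $\alpha$, retain the segment $[0,1]$ of the first half-line. Suppose $[0,\ell]$ is retained on some half-line. For each of its points with $y\le d_\alpha$ and $x+h<\ell$, retain on the $k$-th attached half-line the initial segment of length
$$h\exp\Big(-\sum_{i<k}\frac{\mathbf e_i}{w_\alpha(i+2)}\Big).$$

By the description above, the closure of the retained set has the law of $\mathcal H_\alpha$. Both $d_\alpha$ and $w_\alpha(j)$ are nonincreasing in $\alpha$. By induction on the generation, so is every retained length. The closures are therefore nested, simultaneously for all $\alpha\in(1,2]$. ∎

## References

[A] D. Aldous, The continuum random tree III, *Ann. Probab.* 21 (1993).

[ABBDS] A. Adhikari, J. Borga, T. Budzinski, W. Da Silva, D. Sénizergues, The longest increasing subsequence of Brownian separable permutons, arXiv:2506.19123.

[AD] R. Abraham, J.-F. Delmas, Williams' decomposition of the Lévy continuum random tree and simultaneous extinction probability for populations with neutral mutations, *Stochastic Process. Appl.* 119 (2009).

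[CFT] N. Curien, W. Fleurat, A. Twigt, Growing self-similar Markov trees, arXiv:2512.16894, Theorem 1 and §§1.2–1.3.

[CH] N. Curien, B. Haas, The stable trees are nested, *Probab. Theory Related Fields* 157 (2013). Numbering follows arXiv:1207.5418.

[DWa] T. Duquesne, M. Wang, Decomposition of Lévy trees along their diameter, arXiv:1503.05069.

[DWi] T. Duquesne, M. Winkel, Growth of Lévy trees, *Probab. Theory Related Fields* 139 (2007).

[EPW] S. Evans, J. Pitman, A. Winter, Rayleigh processes, real trees, and root growth with re-grafting, *Probab. Theory Related Fields* 134 (2006).

[GH] C. Goldschmidt, B. Haas, A line-breaking construction of the stable trees, *Electron. J. Probab.* 20 (2015).

[KKO] T. Kamae, U. Krengel, G. L. O'Brien, Stochastic inequalities on partially ordered spaces, *Ann. Probab.* 5 (1977).

[M] P. Marchal, A note on the fragmentation of a stable tree, *Fifth Colloquium on Mathematics and Computer Science*, DMTCS Proceedings (2008).

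[RW] F. Rembart, M. Winkel, A binary embedding of the stable line-breaking construction, *Stochastic Process. Appl.* 163 (2023).
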